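\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\hs}{\chi_{\mathsf s}}
\newcommand{\ho}{\chi_{\mathsf o}}
\newcommand{\hj}{\chi_{\mathsf j}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\eval}{\mathsf{eval}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\scanned}{\mathsf{scanned}}
\newcommand{\upto}{{\downarrow}}
\newcommand{\below}{{\Downarrow}}

\title{Concurrent Snapshots Without Relinking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jayanti's single-writer/single-scanner snapshot is a standard example of an
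algorithm whose linearization points depend on the future. Delbianco, Sergey,
Nanevski and Banerjee proved Hoare-style specifications for it by keeping a
tentative order of writes, which the scanner repairs before returning. Later
proofs use prophecy variables, sets of candidate linearizations, or axioms
about whole executions.

We prove the same specifications, for arrays of any size, without these
devices. The abstract state of the object is taken to be the array that the
scanner would return if it ran alone from now on. A write enters an
append-only log when it reaches that array. The scanner's loops then preserve
the abstract state by construction, and what remains is a four-clause
invariant with a proof of less than a page. Linearizability follows, in a form
in which the order of completed calls is never revised.
\end{abstract}

\section{Introduction}

The usual way to show that a concurrent object is linearizable~\cite{HW} is to
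name the instant at which each call takes effect. Jayanti's snapshot
algorithm~\cite{Jayanti} shows how awkward this can be. In Jayanti's argument,
the instant chosen for a write depends on whether a concurrent scan is going
to miss it, and may be determined by a step of that scan.

Delbianco et al.~\cite{DSNB} showed that ordinary auxiliary state is
nevertheless enough to verify the algorithm. They gave its methods Hoare
triples that express atomicity and can be used directly in client proofs.
Their proof, in the logic FCSL~\cite{FCSL}, records end times, classifies
writes by three colors, and lets the scanner \emph{relink} the order of writes
to fit the values it has collected. The algorithm has since been verified with
prophecy variables~\cite{Jacobs}, with visibility relations~\cite{ON}, and by
tracking many linearizations at once~\cite{JJYH}.

\subsubsection*{Our contributions}

We give a short and self-contained proof of the theorem of~\cite{DSNB},
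restated below as Theorem~\ref{thm:main}. The proof keeps the scanner's
\emph{prospective} result justified at all times, so that there is nothing to
repair when the scanner returns. This prospective result is a function of the
current state, given by a three-case formula.

The argument covers any number $m$ of cells, where~\cite{DSNB} treats $m=2$.
It also orders all terminated writes totally, which the specifications do not
require, and so yields decisive linearizability~\cite{BLS}
(Corollary~\ref{cor:lin}). Unlike the proof in~\cite{DSNB}, ours has not been
mechanized.

\section{Verification challenge and main ideas}

Figure~\ref{fig:alg} shows the algorithm. The shared state consists of an
array $A[1..m]$ of values other than $\bot$, a forwarding array $B[1..m]$, and
a bit $S$, initially false. Locks, which we leave implicit, admit one scan at
a time and one write per cell at a time. Memory is sequentially consistent.
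Each loop iteration, and each of the other lines, accesses shared memory at
most once and counts as one atomic step. A thread is \emph{at} a line if its
next step belongs to that line.

\begin{figure}[ht]
\centering
\begin{tabular}[t]{rl}
  & $\mathtt{write}(p,v)$\\
1 & $A[p]:=v$\\
2 & \textbf{if} $S$ \textbf{then}\\
3 & \quad $B[p]:=v$\\
4 & \textbf{return}
\end{tabular}
\qquad
\begin{tabular}[t]{rl}
   & $\mathtt{scan}()$\\
5  & $S:=\mathsf{true}$\\
6  & \textbf{for} $p=1..m$: \ $B[p]:=\bot$\\
7  & \textbf{for} $p=1..m$: \ $r[p]:=A[p]$\\
8  & $S:=\mathsf{false}$\\
9  & \textbf{for} $p=1..m$: \ $o:=B[p]$; \textbf{if} $o\ne\bot$ \textbf{then} $r[p]:=o$\\
10 & \textbf{return} $r$
\end{tabular}
\caption{Jayanti's algorithm. The variables $r$ and $o$ are local.}
\label{fig:alg}
\end{figure}

The challenge is that a scan may return an array that $A$ never held. We
therefore follow a different array, the \emph{view}: the result the current
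scan would produce if no other thread took another step. Between scans the
view is $A$.

The view changes in only two ways. An assignment by a writer may put its value
into the view, and then we append that write to a log $\lambda$. The return of
a scan resets the view to $A$, and then we append all the writes not yet
logged. These \emph{deferred} writes form a list $\delta$. Replaying $\lambda$
will always give the view, and hence gives the result of a scan that is about
to return.

Here is the running example of~\cite{DSNB}, with cells named $x,y$ and writes
named by their values. The scan returns $(2,1)$, which never occurs in $A$.

\begin{center}
\small
\begin{tabular}{lccll}
after these steps & $A$ & view & $\lambda$ & $\delta$\\ \hline
the scan runs lines 5--7 & $(5,0)$ & $(5,0)$ & 5 0 & \\
$\mathtt{write}(x,2)$ runs line 1 & $(2,0)$ & $(5,0)$ & 5 0 & 2\\
$\mathtt{write}(x,2)$ forwards and returns & $(2,0)$ & $(2,0)$ & 5 0 2 & \\
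$\mathtt{write}(x,3)$, then $\mathtt{write}(y,1)$, run line 1 & $(3,1)$ & $(2,0)$ & 5 0 2 & 3 1\\
$\mathtt{write}(y,1)$ forwards and returns & $(3,1)$ & $(2,1)$ & 5 0 2 1 & 3\\
$S$ is unset; $\mathtt{write}(x,3)$ runs lines 2 and 4 & $(3,1)$ & $(2,1)$ & 5 0 2 1 & 3\\
the scan reads $B$ and returns $(2,1)$ & $(3,1)$ & $(3,1)$ & 5 0 2 1 3 &
\end{tabular}
\end{center}

The log respects real time for the following reason. A terminated write can be
deferred only while the scanner is between lines~8 and~10. A write that starts
in that period does not forward during it, and so it waits its turn in
$\delta$.

\section{Specification}
\label{sec:spec}

This section recalls the specification of~\cite{DSNB} and states the theorem.

\paragraph{Histories and orders.}
An \emph{event} $t\mapsto(p,v)$ records a write of $v$ to cell $p$. We
identify it with its timestamp $t\in\mathbb N$. A history is a finite set of
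events with distinct timestamps. Line~1 creates an event, with a timestamp
larger than all earlier ones, in the \emph{joint} history $\hj$. Line~4 moves
it to the \emph{self} history $\hs$ of the executing thread, and the event is
then \emph{terminated}. For a given thread, $\ho$ holds the terminated events
of its environment. The global history is $\chi=\hs\uplus\ho\uplus\hj$.
Initially it has one terminated event per cell, which writes the initial
value.

For a list $\ell$ of events, $\run(\ell)$ is the array whose $p$-th entry is
the value of the last event on $p$ in $\ell$, or $\bot$ if there is none.

The specification uses two state-dependent objects that the verifier must
supply: a partial order $\Omega$ on $\dom(\chi)$, and a set
$\scanned\subseteq\dom(\chi)$, written $\scanned\,\Omega$ in~\cite{DSNB}. Put
\[
\Omega\upto t=\{s\mid s\mathrel\Omega t\},\qquad
\Omega\below t=(\Omega\upto t)\setminus\{t\}.
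\]
When $\Omega\upto t$ is a chain, $\eval\ t\ \Omega\ \chi$ is $\run$ applied to
that chain in increasing order.

\paragraph{Snapshot specification.}
Unprimed symbols refer to the state at the call, and primed symbols to the
state at the return. The triples assert partial correctness under interference
from any number of threads that call the two methods.
\begin{align*}
\mathtt{write}(p,v):\ &\{\hs=\emptyset\}\
 \{\exists t.\ \hs'=t\mapsto(p,v)\ \wedge\
   \dom(\ho)\cup\scanned\subseteq\Omega'\below t\} \tag{W}\\
\mathtt{scan}():\ &\{\hs=\emptyset\}\
 \{r.\ \exists t.\ \hs'=\emptyset\ \wedge\ r=\eval\ t\ \Omega'\ \chi'\\
 &\hspace{7em}\wedge\ \dom(\chi)\subseteq\Omega'\upto t\ \wedge\
   t\in\scanned'\} \tag{S}
\end{align*}
Clients know $\Omega$ and $\scanned$ only through the following properties,
which are Invariants~1 and~2 of~\cite{DSNB}.

\begin{invariant}[Client interface]\label{inv:client}\leavevmode
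\begin{enumerate}
\item[(P1)] No step shrinks $\chi$, $\hs$, $\ho$, $\Omega$ or $\scanned$, or
  changes $\Omega\upto t$ for a $t\in\scanned$.
\item[(P2)] The set $\scanned$ is a downward-closed chain of $\Omega$.
\item[(P3)] For any two states, if $t\in\scanned$, $\chi\subseteq\chi'$,
  $\Omega\subseteq\Omega'$ and $\Omega\upto t=\Omega'\upto t$, then
  $\eval\ t\ \Omega\ \chi=\eval\ t\ \Omega'\ \chi'$.
\end{enumerate}
\end{invariant}

Call an event \emph{settled} if it is terminated or scanned, and let
\[
D=\dom(\hs\uplus\ho)\cup\scanned
\]
be the set of settled events.

\begin{theorem}\label{thm:main}
For every $m\ge1$, the algorithm can be annotated with auxiliary state and
code, without prophecy variables, and $\Omega$ and $\scanned$ can be defined
from the current state, so that \textup{(W)}, \textup{(S)} and
Invariant~\ref{inv:client} hold. Moreover, $\Omega$ is always total on $D$.
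\end{theorem}

The proof occupies Sections~\ref{sec:state}--\ref{sec:correct}.

\section{Client reasoning}

The client proofs of~\cite{DSNB} use only (W), (S) and
Invariant~\ref{inv:client}, so they need no change. Clients that rely on
linearizability can use the next consequence of the theorem. It plays no part
in the proof of the theorem.

\begin{corollary}\label{cor:lin}
The algorithm is linearizable. The linearizations can be chosen so that the
one for a finite execution is a subsequence of the one for any finite
extension.
\end{corollary}

\begin{proof}
Regard each call as a separate thread, and the initial events as writes that
precede all calls. The \emph{anchor} of a write is its event. The anchor of a
completed scan is a witness $t$ of (S), fixed when the scan returns. List the
final $D$ in the order $\Omega$, and insert each completed scan just after its
anchor, breaking ties by order of completion. The list contains all completed
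calls. By (P1)--(P3), each scan returns the result of the writes listed before
it.

Let $c$ and $d$ be listed calls such that $c$ returns before $d$ starts. When
$d$ starts, the anchor of $c$ is in $\dom(\ho)\cup\scanned$. If $d$ is a
write, (W) puts that anchor strictly before $d$. This applies to a pending $d$
too, since running it to completion does not alter the total order on $D$. If
$d$ is a scan, (S) puts the anchor of $c$ no later than that of $d$. In both
cases $c$ is listed before $d$. Finally, extending the execution keeps the
anchors and, by (P1), keeps the events of $D$ and their order.
\end{proof}

\section{Internal auxiliary state}
\label{sec:state}

\paragraph{Control state.}
We mirror the position and local variables of each lock holder in shared
auxiliary state, which only that holder changes. A writer is \emph{active} if
it is at line 2, 3 or~4. The state is \emph{closed} if the scanner is at
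line~9 or~10. All other states, including those between scans, are
\emph{open}. The \emph{stage} $k_p\in\{0,1,2,3\}$ of cell $p$ is the number of
the three loops that have processed $p$ in the current scan. It is $0$ between
scans.

\begin{definition}[View]\label{def:view}
The \emph{source} of cell $p$ is the location
\[
\src(p)=
\begin{cases}
B[p] & \text{if } k_p\in\{1,2\}\text{ and }B[p]\neq\bot,\\
A[p] & \text{otherwise, if } k_p\le1,\\
r[p] & \text{otherwise.}
\end{cases}
\]
We write $\view[p]$ for the value stored at $\src(p)$.
\end{definition}

\paragraph{The log.}
The shared auxiliary variable $\lambda$ is a list of distinct events,
initially the $m$ initial ones. We write $\delta$ for the list of all other
events of $\chi$ in timestamp order, and $\sigma$ for the concatenation
$\lambda\delta$. Both are abbreviations, and we also use lists as sets. Each
active writer remembers its own event $t$, and the set $h$ of events that were
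settled just before its line~1.

\begin{definition}[Stable order]\label{def:order}
The set $\scanned$ consists of the events in $\lambda$. For events $s$ and
$t$, we let $s\mathrel\Omega t$ if $s=t$, or if $s,t\in D$ and $s$ precedes
$t$ in $\sigma$.
\end{definition}

Thus $\Omega$ is a partial order and is total on $D$.

\begin{invariant}[Log invariant]\label{inv:log}\leavevmode
\begin{enumerate}
\item[(I1)] $\run(\lambda)=\view$.
\item[(I2)] $\run(\sigma)=A$.
\item[(I3)] In an open state, each event in $\delta$ belongs to a writer at
  line 2 or~3 whose cell $p$ has $k_p\ge1$.
\item[(I4)] For each active writer, all of $h$ precedes $t$ in $\sigma$. If
  the writer is at line~3, then $h\subseteq\lambda$.
\end{enumerate}
\end{invariant}

\section{Auxiliary code implementation}
\label{sec:code}

Apart from the mirroring of control state, four lines receive auxiliary code.
Each bracket is one atomic step, executed from left to right.
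\[
\begin{array}{rl}
1 & \langle\, A[p]:=v;\ \ h:=D;\ \ t:=\mathit{register}(p,v);\ \
      \textbf{if } \src(p)\text{ is }A[p]\textbf{ then }\mathit{log}(t)\,\rangle\\[3pt]
3 & \langle\, B[p]:=v;\ \
      \textbf{if } \src(p)\text{ is }B[p]\textbf{ then }\mathit{log}(t)\,\rangle\\[3pt]
4 & \langle\, \mathit{finalize}(t);\ \ \textbf{return}\,\rangle\\[3pt]
10 & \langle\, \lambda:=\sigma;\ \ \textbf{return } r\,\rangle
\end{array}
\]
Here $\mathit{register}$ and $\mathit{finalize}$ perform the two history
updates of Section~\ref{sec:spec} and nothing else. The command
$\mathit{log}(t)$ appends $t$ to $\lambda$ unless it is already there. The
tests compare locations, not values. An execution of line 1 or~3 is a
\emph{hit} if its test succeeds, and a \emph{miss} otherwise.

Three bookkeeping facts can be read off the program text.
\begin{enumerate}
\item[(B1)] $S$ is true exactly when the scanner is at line 6, 7 or~8. If $S$
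  is true or some $k_p\le1$, the state is open. If the state is open and
  $k_p\ge1$, then $S$ is true and $k_p\le2$.
\item[(B2)] The history $\hj$ consists of the events of the active writers.
  For an active $\mathtt{write}(p,v)$ we have $A[p]=v$, and every event on $p$
  other than $t$ is in $h$. Indeed, by the lock on $p$, all earlier writes to
  $p$ terminated before its line~1, and no later one has executed line~1.
\item[(B3)] The log changes only by appending, and $\chi$, $\hs$, $\ho$ only
  grow. Hence $D$ only grows, and $h\subseteq D$ for each active writer.
\end{enumerate}

\begin{lemma}[Changes of the view]\label{lem:view}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Lines 5--9 preserve the view. Just before line~10 it
  equals $r$, and just after line~10 it equals $A$.
\item[\textup{(b)}] A hit by $\mathtt{write}(p,v)$ sets $\view[p]$ to $v$ and
  preserves the other entries. All other writer steps preserve the view.
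\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lines 5 and~8 affect nothing in Definition~\ref{def:view}. Consider a loop
iteration for cell $p$. At line~6 the source stays $A[p]$. At line~7 it either
stays $B[p]$, or moves from $A[p]$ to $r[p]$ together with the value. At
line~9 it either stays $r[p]$, which is then not assigned, or moves from
$B[p]$ to $r[p]$ together with the value. All stages are $3$ before line~10
and $0$ after it.

(b) Line~1 changes no source. Line~3 makes $B[p]$ the source of $p$ if
$k_p\in\{1,2\}$, and otherwise is a miss and changes no source. So a hit
assigns $v$ to the resulting source of $p$, while a miss neither moves a
source nor assigns to one. Lines 2 and~4 affect nothing in
Definition~\ref{def:view}.
\end{proof}

\section{Correctness}
\label{sec:correct}

\begin{lemma}\label{lem:inv}
Invariant~\ref{inv:log} holds initially and is preserved by every step.
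\end{lemma}

\begin{proof}
Initially $\run(\lambda)=A=\view$, the list $\delta$ is empty, and no writer
is active. Assume the invariant before a step. By (I3), in an open state all
terminated events are in $\lambda$, so
\[
D=\lambda\quad\text{if the state is open.}\tag{$*$}
\]

\emph{Lines 5--9} preserve $A$, $\lambda$, $\delta$ and the view. They lower
no stage, and do not turn a closed state into an open one. So all clauses
persist.

\emph{Line 10} preserves $A$ and $\sigma$, and makes $\lambda=\sigma$ and
$\view=A$. Thus (I2) and (I4) persist, (I1) follows from (I2), and (I3) is
vacuous.

\emph{Line 2.} If $S$ is true, the writer moves to line~3. The state is open
by (B1), so $h\subseteq D=\lambda$, as (I4) requires. If $S$ is false, the
writer moves to line~4, and we need $t\notin\delta$ in case the state is open.
In that case $k_p=0$ by (B1), so $t\notin\delta$ by (I3).

\emph{Line 4} changes no list or array. It retires a writer which is not at
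line 2 or~3, and on which (I3) therefore does not rely.

\emph{Lines 1 and 3.} Pause the step just before its test. Line~1 has appended
to $\sigma$ an event that matches its assignment to $A$, and line~3 has
changed neither $\sigma$ nor $A$. So (I2) and (I4) hold at this point, and
(I3) holds for every event other than $t$.

Suppose the step is a miss. Then $\lambda$ and the view are unchanged, so (I1)
persists, and it remains to check (I3) for $t$. A miss at line~1 has
$k_p\ge1$, and the writer moves to line~2, as required. A miss at line~3 has
$k_p\in\{0,3\}$. If the state is open, then $k_p=0$ by (B1), so
$t\notin\delta$ by (I3) before the step.

Suppose the step is a hit. Then $h\subseteq\lambda$: at line~3 this is (I4),
and at line~1 we have $k_p\le1$, so the state is open and $(*)$ applies. By
(B2), $\delta$ therefore contains no event on $p$ except possibly $t$. If
$\mathit{log}(t)$ changes $\sigma$ at all, it moves $t$ to the left past
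events of $\delta$. These are on other cells, so (I2) persists. They are
outside $h$, and no event other than $t$ loses a predecessor, so (I4)
persists. Now $t\notin\delta$, which gives (I3). Since $\delta$ has no event
on $p$ left,
\[
\run(\lambda)[p]=\run(\sigma)[p]=A[p]=v=\view[p].
\]
The other entries of $\run(\lambda)$ and of the view are unchanged, which
gives (I1).
\end{proof}

We now derive the three parts of Theorem~\ref{thm:main}.

\paragraph{The client interface.}
The list $\sigma$ changes only when a new event is appended to it, or when a
writer logs its own event. In the second case the event that moves was neither
terminated nor in $\lambda$. So events that are already settled keep their
relative order. Since $D$ only grows, so does $\Omega$.

The log is a prefix of $\sigma$ and is contained in $D$. Hence
\[
\text{for } t\in\lambda,\text{ the chain }\Omega\upto t
\text{ is the prefix of }\lambda\text{ that ends at }t. \tag{$**$}
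\]
Together with (B3), these observations give (P1) and (P2). In (P3), the
partial order $\Omega'$ extends $\Omega$, so it agrees with $\Omega$ on the
chain $\Omega\upto t$. Both sides then replay the same events in the same
order.

\paragraph{Proof outline for \texttt{write}.}
Let $H$ be the value of $\dom(\ho)\cup\scanned$ at the call.
\[
\{\hs=\emptyset\wedge H\subseteq D\}\ \ \text{lines 1--3}\ \
\{\hs=\emptyset\wedge H\subseteq h\}\ \ \text{line 4}\ \
\{\hs=t\mapsto(p,v)\wedge H\subseteq\Omega\below t\}
\]
Line~1 establishes the middle assertion, and lines 2 and~3 do not affect it.
Before line~4, the events of $h$ are settled by (B3) and precede $t$ in
$\sigma$ by (I4). Line~4 leaves $\sigma$ unchanged and moves $t$ into $\hs$,
which settles it. So $h\subseteq\Omega\below t$. Other threads cannot change
$\hs$ or $h$, and can only enlarge $D$ and $\Omega$, so all three assertions
are stable under interference. This proves (W).

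\paragraph{Proof outline for \texttt{scan}.}
Let $H$ be the value of $\dom(\chi)$ at the call. The history $\hs$ stays
empty throughout.
\begin{gather*}
\{H\subseteq\dom(\chi)\}\ \ \text{lines 5--9}\ \
\{H\subseteq\lambda\}\ \ \text{line 10}\\
\{\exists t.\ r=\eval\ t\ \Omega\ \chi\ \wedge\ H\subseteq\Omega\upto t\
\wedge\ t\in\scanned\}
\end{gather*}
At line~5 the state is open and all stages are $0$. So $\delta$ is empty by
(I3), and $H\subseteq\lambda$ from then on. Let $\ell$ be the log just before
line~10, and let $t$ be its last event. By Lemma~\ref{lem:view}(a) and (I1),
$r=\view=\run(\ell)$ at that moment. After line~10, $\ell$ is still a prefix
of the log, so $t\in\scanned$, and $\Omega\upto t$ is the chain $\ell$ by
$(**)$. The postcondition follows. The first two assertions are stable by
(B3), and the last by (P1) and (P3). This proves (S) and completes the proof
of Theorem~\ref{thm:main}.\qed

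\section{Discussion}

\paragraph{Comparison with relinking.}
The proof in~\cite{DSNB} lists seven state invariants and six lemmas. Most of
them concern patterns of colors, their relation to end times, or the
procedures \emph{inspect}, \emph{push} and \emph{relink}. Its outline for
\texttt{scan} tracks the color of each value that the scanner reads.

We retain its histories and its device of mirroring control state, to which we
add the array $r$. Our (I2) and (B2) correspond to its invariants on the last
write and the joint history, and our log resembles its set of green events.
The saving comes from (I1). The scanner no longer has to find out which writes
produced its values, nor to show that a repair of the order exists and is
legal. The only event that ever moves in $\sigma$ is an unsettled one, moved
by its own writer, and the inclusion $h\subseteq\lambda$ justifies the move.

\paragraph{The logical setting.}
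The proof needs only a state invariant and stable assertions. In the terms of
FCSL, the state space is given by (B1), (B2), $h\subseteq D$ and
Invariant~\ref{inv:log}, and the transitions are the annotated steps and the
lock operations. The invariants, the auxiliary code and $\Omega$ depend on
$\hs$ and $\ho$ only through their union, except that line~4 extends $\hs$.
They are thus insensitive to how terminated events are divided among threads,
as framing and parallel composition require.

\paragraph{The meaning of $\scanned$.}
As in~\cite{DSNB}, an event can be in $\scanned$ before a scan that covers it
has returned. To count completed scans only, one can let $\scanned$ be the
prefix $\ell$ used at the latest line~10, and empty before the first. This is
a growing prefix of $\lambda$. With $D$ and $\Omega$ kept as they are, the
proofs of (W), (S) and Invariant~\ref{inv:client} still apply.

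\section{Related work}

\paragraph{Other proofs of Jayanti's algorithm.}
Jayanti~\cite{Jayanti} argues from \emph{forwarding principles}, which say
which writes a scan can miss, and then places linearization points according
to the outcome of the scan. \"Ohman and Nanevski~\cite{ON} turn these
principles into axioms on visibility relations. They derive the axioms from
those of registers, and derive linearizability through a further signature for
snapshots. Their layers also serve Jayanti's two multi-writer algorithms,
which we do not treat. For the present algorithm, our proof needs no analysis
of which write a read observes, and no proof that a happens-before relation is
acyclic.

Jacobs~\cite{Jacobs} verified the algorithm in VeriFast with prophecy
variables. Jayanti, Jayanti, Yavuz and Hernandez~\cite{JJYH} verified it in
TLAPS by forward reasoning, maintaining a set of configurations of the atomic
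object so as to be ready for every continuation of the run. We also reason
forward, but consider a single continuation, the one without interference, and
keep a single list. Zhang, Gregersen and Tassarotti~\cite{ZGT} show that every
linearizable object has a logically atomic specification in Iris. Their
construction takes a linearizability proof as input and uses prophecy
variables, so it does not give Theorem~\ref{thm:main}.

\paragraph{Abstraction by completing pending work.}
Defining an abstract state by letting unfinished work run to completion is an
old idea. It appears as pipeline flushing in Burch and Dill~\cite{BD}, and as
aggregation of transactions in Park and Dill~\cite{PD}. The view applies this
idea to the reader alone and leaves all pending writers suspended.

\paragraph{Orders that only grow.}
Khyzha et al.~\cite{KDGP} prove linearizability by gradually extending a
partial order on calls, much as $\Omega$ is extended here and in~\cite{DSNB}.
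The property in Corollary~\ref{cor:lin} was introduced as \emph{decisive
linearizability} by Ben Shimon, Lahav and Shoham~\cite{BLS}, in a study of
registers. It allows a pending call to be inserted before a completed one, as
happens here when a write forwards after line~8. It is therefore compatible
with linearization points that depend on the future.

\section{Conclusions}

The specifications of Delbianco et al.\ follow from one append-only log, once
that log is made to describe what the scanner would return. With this choice,
the scanner's loops need only a check that they copy values correctly, and the
two assignments of a writer obey the same rule. The argument uses both the
uniqueness of the scanner, to define the view, and the uniqueness of each
cell's writer, in (B2). We leave open whether a similar view simplifies the
proofs of Jayanti's multi-writer algorithms.

\begin{thebibliography}{99}
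\small
\bibitem{BLS} Y.~Ben Shimon, O.~Lahav and S.~Shoham.
Hyperproperty-preserving register specifications.
In \emph{DISC}, 2024. arXiv:2408.11015.

\bibitem{BD} J.~R. Burch and D.~L. Dill.
Automatic verification of pipelined microprocessor control.
In \emph{CAV}, 1994.

\bibitem{DSNB} G.~A. Delbianco, I.~Sergey, A.~Nanevski and A.~Banerjee.
Concurrent data structures linked in time.
In \emph{ECOOP}, 2017. arXiv:1604.08080.

\bibitem{HW} M.~P. Herlihy and J.~M. Wing.
Linearizability: a correctness condition for concurrent objects.
\emph{ACM TOPLAS} 12(3), 1990.

\bibitem{Jacobs} B.~Jacobs.
VeriFast proof of Jayanti's first snapshot algorithm, 2018.
Cited as described in~\cite{ON}.

\bibitem{Jayanti} P.~Jayanti.
An optimal multi-writer snapshot algorithm.
In \emph{STOC}, 2005.

\bibitem{JJYH} P.~Jayanti, S.~Jayanti, U.~Y. Yavuz and L.~Hernandez.
A universal technique for machine-certified proofs of linearizable algorithms.
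arXiv:2302.00737, 2023.

\bibitem{KDGP} A.~Khyzha, M.~Dodds, A.~Gotsman and M.~Parkinson.
Proving linearizability using partial orders.
In \emph{ESOP}, 2017.

\bibitem{FCSL} A.~Nanevski, R.~Ley-Wild, I.~Sergey and G.~A. Delbianco.
Communicating state transition systems for fine-grained concurrent resources.
In \emph{ESOP}, 2014.

\bibitem{ON} J.~\"Ohman and A.~Nanevski.
Visibility reasoning for concurrent snapshot algorithms.
\emph{Proc.\ ACM Program.\ Lang.} 6(POPL), 2022. arXiv:2110.02769.

\bibitem{PD} S.~Park and D.~L. Dill.
Protocol verification by aggregation of distributed transactions.
In \emph{CAV}, 1996.

\bibitem{ZGT} Z.~Zhang, S.~O. Gregersen and J.~Tassarotti.
Completeness of logical atomicity for linearizability in concurrent separation
logic. arXiv:2607.11435, 2026.
\end{thebibliography}

\end{document}
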